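# Tidal forces on observers escaping from physical black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massive particles can leave the trapped region of an evaporating black hole, and geodesic ones are known to feel finite tidal forces as they do so. We determine how large these forces must be if the particle is to stay out. The black hole evaporates slowly and may have any subextremal spin, and the motion need not be radial. On every escaping trajectory of bounded acceleration, the tidal stretching and the negative energy density at the apparent horizon grow at least as the inverse of the evaporation rate. The trade-off between tidal force and acceleration is sharp at large acceleration. For geodesics we find the exact threshold of prompt recapture for every spin. In the Vaidya geometry the least stretching compatible with permanent geodesic escape is asymptotically $4/(9|r_+'|r_+^2)$. For Hawking's evaporation law this value is above the Planck scale and independent of the mass.

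## I. INTRODUCTION

An evaporating black hole is an imperfect trap. Its apparent horizon is timelike, and a thin layer inside it, the quantum ergosphere, is visible from far away [1]. If a physical black hole is identified with its trapped region [2], one can ask what happens to an observer who leaves it.

Piesnack and Kassner [3] showed that the contracting Vaidya horizon can release a test particle. Dahal, Soranidis and Terno [4], building on Ref. [5], found that radial timelike geodesics exit only on their ingoing branch. They concluded that the tidal forces at the exit are finite, with corrections proportional to the evaporation rate, and that divergences occur on some nongeodesic trajectories. Murk and Soranidis [6] extended the kinematics to both horizons of regular black holes and found finite energy densities at geodesic crossings. Dahal, Maharana, Simovic and Terno [7] studied test particles in Kerr–Vaidya metrics.

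Finiteness leaves the size of the forces open. Consider radial motion in the Vaidya metric with $r_+'(v)=-\alpha<0$. At the horizon
$$
\dot r\,\dot v=-\tfrac12,\qquad R_{(\tau)(\theta)(\tau)(\theta)}=\frac{1-\alpha\dot v^2}{2r_+^2}. \tag{1}
$$
An exit requires $\dot r\ge-\alpha\dot v$, that is, $\alpha\dot v^2\ge\frac12$. The small correction that Ref. [4] obtained for infalling observers therefore does not carry over to exiting ones.

We show that staying outside costs much more. For any escaping geodesic of a nonrotating black hole, the transverse tidal stretching at the exit obeys
$$
\mathcal T\ge\frac{4}{9\alpha r_+^2}\,\bigl(1-o(1)\bigr),\qquad \alpha\to0, \tag{2}
$$
and the constant is optimal. We obtain this as a special case of bounds that allow for rotation, nonsymmetric backreaction and accelerated motion.

The underlying mechanism, amplification of a small curvature by a large boost, is familiar from naked black holes [8]. Ford and Roman [9] studied the negative flux seen by outgoing geodesic observers on a fixed background. Ref. [7] estimated an energy density proportional to $1/|M'|$ for particles falling toward a contracting white hole. To our knowledge, lower bounds valid for all escaping trajectories, and the thresholds that fix their constants, are new.

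Section II specifies the geometry. Section III evaluates the energy-momentum tensor (EMT) and the curvature in the frame of an exiting observer, Alice. Section IV gives the conditions for her escape, and Sec. V turns them into bounds on tidal forces. Longer derivations are in the appendices.

The signature is $(-+++)$ and $G=c=1$. A dot is a proper-time derivative, and a prime is the derivative of a function of one variable. In estimates the initial mass is the unit of length. The positive constants $c$, $C$ and $k$ depend on the family of metrics, but not on the evaporation parameter $\varepsilon$ introduced below.

## II. SLOWLY EVAPORATING BLACK HOLES

For the Kerr metric with $0\le a<M$ we write $\Delta=r^2-2Mr+a^2$ and $\Sigma=r^2+a^2\cos^2\theta$. The larger root of $\Delta$ is $r_+$, and
$$
\kappa=\frac{r_+^2-a^2}{2r_+(r_+^2+a^2)},\qquad \Omega_H=\frac{a}{r_+^2+a^2}.
$$
We consider the metrics
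$$
g=g_{\rm Kerr}[M(s),a(s)]+\varepsilon h,\qquad s=\varepsilon v,\qquad 0\le s\le s_1, \tag{3}
$$
for small $\varepsilon>0$. They are written in ingoing Kerr coordinates with the corotating azimuth $\phi-\int\Omega_H dv$. The functions $M$ and $a$ are smooth. The components of $h$ are arbitrary smooth functions of the slow time $s$, of $r$, of the angles and of $\varepsilon$.

This class includes the Vaidya and Kerr–Vaidya metrics with slowly varying parameters. Setting $\varepsilon=0$ at fixed $s$ gives a Kerr metric, which we call *frozen*. Its horizon is generated by $\xi=\partial_v$.

Near the horizon we use Gaussian null coordinates, as in the theory of slowly evolving horizons [10,11]. Appendix A1 brings the metric to the form
$$
ds^2=-F\,dv^2+2\,dv\,dx+\gamma_{ij}(dy^i+b^idv)(dy^j+b^jdv), \tag{4}
$$
$$
F=2\kappa x+x^2F_2+\varepsilon xF_1+\varepsilon^3F_0,\qquad b^i=O(x). \tag{5}
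$$
All coefficients are smooth in $(s,x,y,\varepsilon)$, and $F_0,F_1$ are independent of $x$. The hypersurface $x=0$, the separatrix, is null up to $O(\varepsilon^3)$. Its expansion is $\vartheta=\partial_v\ln\sqrt{\det\gamma}\,|_{x=0}$.

By *evaporation* we mean that $\vartheta\le-c\varepsilon$ everywhere on the separatrix. The apparent horizon is then at $x=\delta(s,y)$, where $\delta/\varepsilon$ is smooth and strictly positive (Appendix A2). The trapped region is $x<\delta$. The geometry enters the bounds through
$$
\Lambda=\frac{\kappa|\vartheta|}{\delta^2},\qquad \frac c\varepsilon\le\Lambda\le\frac C\varepsilon. \tag{6}
$$
We call $\delta\le x\le X$ the *layer*. Here $X$ is a small constant, chosen so that $\kappa x\le F\le3\kappa x$ in the layer.

Alice has four-velocity $u$ and four-acceleration $A^\mu$. Define
$$
w=\dot v>0,\qquad p_i=\gamma_{ij}(\dot y^j+b^jw),\qquad D=xw. \tag{7}
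$$
Thus $D$ is her distance from the separatrix along an ingoing ray whose affine parameter is normalized in her frame. The normalization of $u$ gives
$$
\dot x=\frac{Fw}2-\frac{1+p^2}{2w}. \tag{8}
$$
Since $u_x=w$ and $u_i=p_i$, the equations $\dot u_\mu=\frac12\partial_\mu g_{\alpha\beta}u^\alpha u^\beta+A_\mu$ give
$$
\dot D=-\frac{1+p^2}2+\frac{F-x\partial_xF}{2x^2}D^2+Dp_i\partial_xb^i+\frac x2\partial_x\gamma_{ij}p^ip^j+xA_x, \tag{9}
$$
$$
\dot p_i=-\frac{\partial_iF}{2x^2}D^2+Dp_j\frac{\partial_ib^j}{x}+\frac12\partial_i\gamma_{jm}p^jp^m+A_i. \tag{10}
$$
By Eq. (5) and $x\ge c\varepsilon$, all coefficients in Eqs. (9) and (10) are bounded in the layer, uniformly in $\varepsilon$.

## III. EMT AND CURVATURE AT THE APPARENT HORIZON

Let $\mathcal T=-\frac12R_{\mu\nu}u^\mu u^\nu$. The following holds uniformly for all timelike trajectories.

*At an exit from the trapped region, $\mathcal T$ and the energy density in Alice's frame are*
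$$
\mathcal T=\tfrac12\Lambda D^2\bigl(1+O(\sqrt\varepsilon)\bigr),\qquad \rho_{\rm A}=-\frac{\mathcal T}{4\pi}+O(\varepsilon). \tag{11}
$$
*The mean tidal stretching in the two transverse directions is $\mathcal T+O(1)$. In particular, the largest stretching is at least $\mathcal T-C$.*

At an exit $\dot x\ge\dot\delta\ge-C\varepsilon^2w-C\varepsilon|p|$. Put $z^i=p^i/w$. Dividing by $w$ and using Eq. (8) gives $w^{-2}+z^2\le C\varepsilon(1+|z|)$, so
$$
w^{-2}+z^2=O(\varepsilon). \tag{12}
$$
Introduce the null vectors
$$
n=-\partial_x,\qquad l=\partial_v-b^i\partial_i+\tfrac12F\partial_x,\qquad \tilde l=l+z^i\partial_i+\tfrac12z^2n .
$$
Their components are bounded, and $u=w\tilde l+n/2w$. The frozen metric is Ricci flat, so $R_{\mu\nu}$ is $\varepsilon$ times a smooth function. Equation (12) then gives
$$
R_{uu}=w^2\bigl[R_{ll}|_{x=0}+O(\varepsilon^{3/2})\bigr].
$$

Dropping $\varepsilon^3F_0$ changes the curvature by $O(\varepsilon^3)$ and makes $x=0$ null, with $\nabla_ll=(\kappa+O(\varepsilon))\,l$. In the Raychaudhuri equation $\partial_v\vartheta$, $\vartheta^2$ and the squared shear are all $O(\varepsilon^2)$. Hence
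$$
R_{ll}|_{x=0}=\kappa\vartheta+O(\varepsilon^2). \tag{13}
$$
Our evaporation condition is thus the violation of the null energy condition along $l$ at first order. Substituting $w=D/\delta$ proves the first relation in Eq. (11). The second follows from $8\pi\rho_{\rm A}=R_{uu}+R/2$.

Finally, the tidal tensor $R(\cdot,u,\cdot,u)$ has trace $-2\mathcal T$. Along the unit vector $w\tilde l-n/2w$, which is orthogonal to $u$, its component is $R(\tilde l,n,\tilde l,n)=O(1)$. Its transverse block therefore has trace $-2\mathcal T+O(1)$. Negative eigenvalues correspond to stretching, which completes the proof.

## IV. ESCAPING FROM THE BLACK HOLE

The qualitative conclusions of Ref. [4] need no symmetry. In spherical symmetry, "ingoing" means positive energy with respect to the Kodama vector. The general counterpart of that vector is $\theta_{(l)}n-\theta_{(n)}l$, built from the null normals of a surface and their expansions. On a marginal surface with $\theta_{(n)}<0$ it is null and future directed, so every timelike crossing is ingoing.

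Moreover, on a compact set with a time function, Alice's Lorentz factor $\Gamma$ relative to a smooth frame obeys $\dot\Gamma\le|A|\Gamma+C\Gamma^2$, with $\int\Gamma d\tau$ bounded. Tidal forces are therefore finite whenever $\int|A|\,d\tau$ is finite.

Their size is set by $D$. From now on exits occur at slow times in a fixed compact subset of $[0,s_1)$. We say that Alice *escapes* if her future-inextendible trajectory does not reenter the trapped region while $s\le s_1$.

### A. Accelerated observers

Let the magnitude of the acceleration be at most $A\ge0$. There is a constant $k$, independent of $A$, for which the following recapture criterion holds.

*Suppose that $(2A+k)D\le1-\eta$ at a point of the layer, with $0<\eta<1$. Then Alice enters the trapped region within proper time $2D/\eta$ and advanced time $C\eta^{-1}\ln(1/\varepsilon)$, provided the latter interval ends before $s_1$.*

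The projection of the null vector $\partial_x$ orthogonal to $u$ has length $w$, so $|xA_x|\le AD$. In Eq. (9), the third term is at most $p^2/8+CD^2$. The fourth is at most $p^2/8$ if $X$ is small. Thus, for large enough $k$,
$$
\dot D\le-\tfrac12-\tfrac14p^2+AD+\tfrac12k^2D^2. \tag{14}
$$
Under the hypothesis $k^2D^2\le kD$, and so
$$
\dot D\le-\tfrac12\eta-\tfrac14p^2. \tag{15}
$$
Hence $D$ decreases and the hypothesis persists.

By Eq. (8), $\dot x\ge0$ requires $FD^2\ge x^2$, and hence $x\le3\kappa/k^2$. We enlarge $k$ so that this is less than $X/2$. Alice then cannot leave the layer through $x=X$. Since $D>0$ in the layer, Eq. (15) gives the bound on proper time.

Equations (8) and (15) also give
$$
\frac{d\ln D}{dv}\le-\frac\eta4\,\frac{1+p^2}{xw^2}=-\frac\eta4\left(\frac Fx-2\frac{d\ln x}{dv}\right).
$$
In the layer $F/x\ge\kappa$ and $c\varepsilon\le x\le X$, so $D\le\varepsilon$ after an advanced time $C\eta^{-1}\ln(1/\varepsilon)$. From then on $dx/dv\le F/2-x^2/2D^2\le-x$. Alice therefore passes below $\delta$ after a further time $C\ln(1/\varepsilon)$. This proves the criterion.

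For $\eta=\sqrt\varepsilon$ the elapsed slow time tends to zero with $\varepsilon$. Every escaping trajectory therefore exits with
$$
D>\frac{1-\sqrt\varepsilon}{2A+k}. \tag{16}
$$

There is a matching converse.

*If $k\le A\le c/\sqrt\varepsilon$, then through each point of the apparent horizon there is an escaping trajectory with acceleration at most $A$ and*
$$
D=\frac1{2A-k}. \tag{17}
$$

Define the trajectory by Eqs. (7) and (8), with $p=0$ and this constant $D\le1/k$. Equations (9) and (10) give a radial acceleration $1/2D+O(D)$ and a transverse acceleration $O(D^2)$. The total is at most $A-k/2+C/k$, which does not exceed $A$ once $k$ is large.

The trajectory remains below $X/2$, as before. At $x=\delta$,
$$
\dot x-\dot\delta\ge\tfrac12\kappa D-C\varepsilon/D-C\varepsilon D>0
$$
in the stated range of $A$. The horizon is thus crossed only outward.

### B. Geodesic observers

For $A=0$ the constant in Eq. (16) can be replaced by the exact one. In the frozen metric let $E$ and $L$ be the specific energy and axial angular momentum, and let
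$$
\mathcal E=-\xi\cdot u=E-\Omega_HL .
$$
A subscript $c$ denotes a prograde circular equatorial orbit. Let $r_{\rm I}$ be the radius of the innermost stable one. Let $r_{\rm co}=(Mr_+^4/a^2)^{1/3}$ be the radius at which $\Omega_c=\Omega_H$, with $r_{\rm co}=\infty$ for $a=0$. Define
$$
\mathcal E_*=E_c(r_*)-\Omega_HL_c(r_*),\qquad r_*=\min(r_{\rm I},r_{\rm co}). \tag{18}
$$

For $a=0$, $\mathcal E_*=\sqrt{8/9}$. The corotating orbit is the inner of the two for $a/M\gtrsim0.36$ [12]. In that range the circular-orbit formulas [13] give
$$
\mathcal E_*=\frac{\sqrt{1+2t^2-3\,[t(1+t^2)/2]^{2/3}}}{1+t^2},\qquad t=\frac a{r_+}. \tag{19}
$$

We prove three statements.

*(a) Fix $\eta>0$. For small $\varepsilon$, every geodesic that exits with $\kappa D\le\mathcal E_*-\eta$ reenters the trapped region. It does so within a proper time bounded independently of $\varepsilon$, and within a slow time $o(1)$.*

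*(b) There are geodesics that exit at the equator with $\kappa D=\mathcal E_*$ and stay outside for a proper time that tends to infinity as $\varepsilon\to0$.*

*(c) Consider a Vaidya black hole whose mass at $s_1$ is less than a third of its mass at $s_0$, and does not increase after $s_1$. There are geodesics that never return, whose exit times tend to $s_0$, and for which $\kappa D\to\sqrt{8/9}$ with $L$ bounded.*

Two facts from Appendix B are needed. First, geodesics with convergent exit data $(D,y,p)$, where the limit of $D$ is positive, converge to a Kerr geodesic that emerges from $r=r_+$ with $\mathcal E=\kappa D$. If that geodesic falls back, so do they (Appendix B1). Second, an emerging Kerr geodesic falls back whenever $\mathcal E<\mathcal E_*$, at any inclination (Appendix B2).

To prove (a), take a sequence of counterexamples with $\varepsilon\to0$. The recapture criterion with $\eta=\frac12$ disposes of $D\le1/2k$. We may therefore assume $1/2k<D\le C$.

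Suppose the exit values $P=|p|$ tend to infinity, and consider proper times up to $C_1/P^2$. While Alice is in the layer, Eq. (14) keeps $D$ bounded. Also $\dot x\le CD$ and $\dot s=\varepsilon D/x\le C$, so $x=o(1)$ and the elapsed slow time is $o(1)$. Equation (10) gives $|\dot p_i|\le C(1+p^2)$, so $p_i$ changes by $O(1)$ and $y$ by $o(1)$. Hence $\dot D\le-P^2/8$. For large $C_1$ this brings $D$ below $1/2k$, and Alice is recaptured.

Otherwise a subsequence of the exit data converges, with $\kappa D<\mathcal E_*$ in the limit. The two facts above then give recapture. This proves (a).

For (b), take equatorial exit data with $\kappa D=\mathcal E_*$ and $p=L_c(r_*)\,d\phi$. The limiting Kerr geodesic spirals onto $r=r_*$ and never returns (Appendix B2). Convergence on every finite interval of proper time proves (b). Statement (c) is proved in Appendix B3.

## V. TIDAL FORCES

Equations (11) and (16), together with statement (a), give the main result.

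*Every escaping observer with acceleration at most $A$ measures, at the apparent horizon,*
$$
\mathcal T\ge\frac{\Lambda}{2(2A+k)^2}\bigl(1-C\sqrt\varepsilon\bigr). \tag{20}
$$
*Every escaping geodesic observer measures*
$$
\mathcal T\ge\frac{\Lambda\,\mathcal E_*^2}{2\kappa^2}\bigl(1-o(1)\bigr). \tag{21}
$$
*At fixed $A$, the stretching and the negative energy density thus grow at least as $1/\varepsilon$.*

By Eq. (17), the infimum over escaping trajectories through a given exit point is
$$
\inf\mathcal T=\frac{\Lambda}{8A^2}\Bigl[1+O(k/A)+O(\sqrt\varepsilon)\Bigr],\qquad k\le A\le c/\sqrt\varepsilon. \tag{22}
$$

For the Kerr–Vaidya metric with constant $a$ and $r_+'=-\alpha$, Appendix A3 evaluates $\Lambda$ to within nine percent. Equation (21) becomes
$$
\mathcal T\ge\lambda\,\frac{(r_+^2-a^2)\,\mathcal E_*^2}{2\alpha\,(r_+^2+a^2\cos^2\theta)^2}\bigl(1-o(1)\bigr),\qquad 0.91<\lambda\le1. \tag{23}
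$$

For every spherically symmetric member of the family (3), at leading order,
$$
\vartheta=-\frac{2\alpha}{r_+},\qquad \delta=2\alpha r_+,\qquad \Lambda=\frac1{4\alpha r_+^4}.
$$
Equation (21) then reduces to Eq. (2), and statement (c) shows that the constant $4/9$ is optimal.

It is also optimal for the largest tidal eigenvalue. The Vaidya curvature is the sum of a Schwarzschild part and a flux part. The first is invariant under radial boosts and contributes $O(1+p^2)$. The second acts as a multiple of the identity on the transverse plane. Both transverse stretchings on the geodesics of (c) are therefore $\mathcal T+O(1)$.

Hawking's law is $M'=-\beta\hbar/M^2$, so that $\alpha r_+^2=8\beta\hbar$. At leading order an escaping geodesic observer finds
$$
\mathcal T\ge\frac1{18\beta\hbar},\qquad \rho_{\rm A}\le-\frac1{72\pi\beta\hbar}. \tag{24}
$$
The mass has dropped out. For emission of photons and gravitons $\beta\approx3.75\times10^{-5}$ [14], and the two bounds are about $1.5\times10^3$ and $-1.2\times10^2$ in Planck units. For $A\gg1/M$, Eq. (20) gives at leading order
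$$
A^2\mathcal T\ge\frac1{1024\,\beta\hbar M^2}. \tag{25}
$$

## VI. DISCUSSION

Tidal forces at the exit from a physical black hole are finite, but they are not small for an observer who stays out with bounded acceleration. The negative flux is of order $\varepsilon$, and so is the depth of the quantum ergosphere. Escape then requires $\dot v\gtrsim1/\varepsilon$, and the flux enters Alice's frame multiplied by $\dot v^2$. Neither rotation nor nonradial motion changes this scaling. Thrust reduces the tidal force only at the price shown in Eq. (22).

The bounds concern the instantaneous force at the exit, and curvature scalars remain small. For geodesics with $D$ and $p$ of order one, $x\simeq\delta+\kappa D\tau$ just after the exit. This indicates a pulse of duration $O(\varepsilon M)$ with an integrated tidal impulse of order $1/M$. Equation (24) therefore does not by itself establish the destruction of a given body or a failure of semiclassical gravity.

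We have not found the optimal constant for $A\sim\kappa$. With rotation, $\mathcal E_*$ is the exact threshold of prompt recapture, but we have constructed permanent escape at the threshold only in the Vaidya case. Extremal horizons and the final rapid stage of evaporation lie outside our assumptions.

## APPENDIX A: NEAR-HORIZON GEOMETRY

### 1. Coordinates

Seek a hypersurface $r=r_N=r_++\varepsilon r_1+\varepsilon^2r_2$, where $r_1,r_2$ depend on $s$ and the angles. In corotating coordinates the frozen components $g^{rr}$ and $g^{ri}$ vanish at $r_+$, and each $v$ derivative brings a factor $\varepsilon$. At order $\varepsilon^j$, the unknown $r_j$ therefore enters the squared norm of $d(r-r_N)$ only through $(\partial_r\Delta/\Sigma)\,r_j$. This coefficient is positive. We can thus choose $r_1$ and $r_2$ to make the squared norm $O(\varepsilon^3)$.

On this hypersurface, carry the labels $y^i$ along the tangent field orthogonal to the cuts $v=\text{const}$. This field is $\xi+O(\varepsilon)$, so the relabeling is a smooth flow in $s$. Extend $v$ and $y^i$ as constants along the ingoing null geodesics normal to the cuts. Let $x$ be their affine parameter, vanishing on the cuts and normalized by $g(\partial_x,\partial_v)=1$.

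The geodesic equation preserves $g_{xx}=g_{xi}=0$ and $g_{xv}=1$. This gives Eq. (4), with coefficients smooth in $(s,x,y,\varepsilon)$. At $x=0$ we have $b^i=0$ and $F=g^{xx}=O(\varepsilon^3)$. In the frozen metric $\partial_v=\xi$, so $\partial_xF=2\kappa$ there. Equation (5) follows.

### 2. The apparent horizon

Consider graphs $r=r_N+\psi$ in the original hypersurfaces $v=\text{const}$. Their outgoing expansion is a smooth function of $\psi$ and its first two derivatives. At $\psi=0$ it equals $\vartheta+O(\varepsilon^2)$. Its linearization at $\psi=\varepsilon=0$ is the stability operator $\mathcal L$ [15], whose principal part is a negative multiple of the Laplacian.

The zeroth-order coefficient $\mathcal L1$ is found from the Kerr spheres of constant $v$ and $r$. Their outgoing null normal, with $l^v=1$, has $l^r=\kappa(r-r_+)+O((r-r_+)^2)$. Their area element is $\sin\theta\,[(r^2+a^2)^2-\Delta a^2\sin^2\theta]^{1/2}$. Hence
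$$
\mathcal L1=\kappa\,\frac{2r_+-\kappa a^2\sin^2\theta}{r_+^2+a^2}>0. \tag{A1}
$$

By the maximum principle, $\mathcal L$ is invertible and its inverse preserves positivity. The implicit function theorem gives a smooth family of marginal surfaces, which is our apparent horizon, with
$$
\psi=\mathcal L^{-1}|\vartheta|+O(\varepsilon^2),\qquad \delta=\frac{\Sigma\,\psi}{r_+^2+a^2}+O(\varepsilon^2). \tag{A2}
$$
The second relation uses $g(\partial_r,\xi)=\Sigma/(r_+^2+a^2)$ on the horizon.

### 3. The Kerr–Vaidya metric

For constant $a$, the first-order null condition is $\Delta=2(r_+^2+a^2)r_+'$. Thus $r_N=r_+-\alpha/\kappa+O(\varepsilon^2)$, with no angular dependence at first order. The angular drift of the normal field is then azimuthal and divergence free at that order, so
$$
|\vartheta|=\frac{2\alpha r_+}{r_+^2+a^2}+O(\varepsilon^2).
$$

Comparison with constant functions, using Eq. (A1), gives at leading order
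$$
\psi=\frac{\alpha}{\kappa\sqrt\lambda},\qquad \Bigl(1-\frac{\kappa a^2}{2r_+}\Bigr)^2\le\lambda(\theta)\le1 .
$$
With $t=a/r_+$,
$$
\frac{\kappa a^2}{2r_+}=\frac{t^2(1-t^2)}{4(1+t^2)}\le\frac{3-2\sqrt2}4,
$$
so $\lambda>0.91$. Equations (6), (21) and (A2) now give Eq. (23). In spherical symmetry there is no angular drift for any $h$, and the same calculation applies with $a=0$ and $\lambda=1$.

## APPENDIX B: ESCAPING GEODESICS

### 1. The limit of slow evaporation

Take $\varepsilon\to0$ and geodesics that start outside the trapped region, at slow times tending to $\bar s<s_1$. If their initial positions and velocities converge in the frozen exterior, they converge to a Kerr geodesic by continuous dependence on parameters.

Suppose instead that $(x,D,y,p)$ converges to a finite limit with $x=0$ and $D>0$. The motion is governed by Eqs. (9) and (10), together with
$$
\dot x=\frac F{2x}D-\frac{(1+p^2)x}{2D},\qquad \dot y^i=p^i-\frac{b^i}xD,\qquad \dot s=\frac{\varepsilon D}x .
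$$
The frozen system for $(x,D,y,p)$ is smooth through $x=0$. Its conserved quantity
$$
\mathcal E=\frac F{2x}D+\frac{(1+p^2)x}{2D}-b^ip_i \tag{B1}
$$
equals $\kappa D=\dot x>0$ there. Its solution is therefore a Kerr geodesic emerging from $r=r_+$ with $\mathcal E=\kappa D$.

Near the limiting state, Eq. (5) shows that the true and frozen systems differ by $O(\varepsilon/x+|s-\bar s|)$. There $\dot x\ge c$ and $\dot\delta=O(\varepsilon)$. On a short fixed interval of proper time, the geodesics thus stay outside and satisfy $x\ge c(\varepsilon+\tau)$.

Both $\int(\varepsilon/x)\,d\tau$ and the change in $s$ are then $O(\varepsilon\ln(1/\varepsilon))$. Grönwall's inequality gives convergence on this interval. Ordinary continuous dependence extends it for as long as the limit stays in the exterior.

If the limiting geodesic falls through the future horizon, it does so at finite proper time and finite $w$. Hence $x$ and $D=xw$ tend to zero. Shortly before the crossing, $x<X/2$ and $D<1/4k$. The recapture criterion then applies to the approximating geodesics. They enter the trapped region within bounded proper time and slow time $o(1)$.

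### 2. The threshold in the Kerr metric

Timelike Kerr geodesics obey [16]
$$
\Sigma^2\dot r^2=\mathcal R(r)=\mathcal P^2-\Delta(r^2+K),\qquad \mathcal P=(r^2+a^2)E-aL,
$$
$$
K=Q+(L-aE)^2\ge0,\qquad Q=u_\theta^2+\cos^2\theta\left[a^2(1-E^2)+\frac{L^2}{\sin^2\theta}\right].
$$
Along the exterior part of the geodesic $\mathcal P>0$, and $\mathcal P(r_+)=(r_+^2+a^2)\mathcal E$.

We use the following standard properties of circular orbits [13]. The prograde ones are those with $L-aE>0$. They satisfy $dE_c=\Omega_c\,dL_c$, and $\Omega_c$ decreases with $r$. Both $E_c$ and $L_c$ decrease for $r<r_{\rm I}$ and increase afterward, with $E_c(r_{\rm I})<1$.

The orbit at $r_{\rm co}$ is timelike because the radicand in Eq. (19) is positive. This is the arithmetic–geometric mean inequality for $t^2$, $(1+t^2)/2$ and $(1+t^2)/2$.

An emerging geodesic with $\mathcal E>0$ has $\mathcal R(r_+)>0$. It falls back if the first exterior zero of $\mathcal R$ is simple. Otherwise it either reaches infinity, so that $E\ge1$, or approaches a multiple zero $r_0$. We show that $\mathcal E\ge\mathcal E_*$ in both cases.

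*Comparison at a multiple zero.* If $Q<0$, then $a^2(E^2-1)>L^2$. Every coefficient of
$$
\mathcal R=(E^2-1)r^4+2Mr^3+[a^2(E^2-1)-L^2-Q]r^2+2MKr-a^2Q
$$
is then nonnegative, and there is no positive zero. Hence $Q\ge0$.

Put $r=r_0$ and $m=\sqrt{r^2+K}\ge r$. The conditions $\mathcal R=\mathcal R'=0$ give
$$
\mathcal P=m\sqrt\Delta,\qquad E=\frac{(r-M)m+r\Delta/m}{2r\sqrt\Delta}. \tag{B2}
$$
Since $Q\ge0$, we have $a\sqrt K\ge a(L-aE)=r^2E-\mathcal P$. Equivalently,
$$
G(m):=a\sqrt{1-\frac{r^2}{m^2}}+\sqrt\Delta-\frac{r(r-M)}{2\sqrt\Delta}-\frac{r^2\sqrt\Delta}{2m^2}\ge0 .
$$
The function $G$ is strictly increasing, and $G(r)=-(Mr-a^2)/(2\sqrt\Delta)<0$. It therefore has a zero $m_0\in(r,m]$. At $m_0$, Eq. (B2) with $L=aE+\sqrt{m_0^2-r^2}$ describes the prograde circular orbit of radius $r$.

The energy in Eq. (B2) increases with $m$ for $m\ge r$, because $r(r-M)>\Delta$. Furthermore,
$$
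\mathcal P(r_+)=\mathcal P-(r^2-r_+^2)E=c_1m-c_2/m,
$$
where $c_1,c_2$ depend only on $r$, and $c_2>0$. Positivity of $\mathcal P(r_+)$ forces $c_1>0$, so this expression also increases with $m$. Thus
$$
E\ge E_c(r_0)\ge E_c(r_{\rm I}),\qquad \mathcal E\ge\mathcal E_c(r_0). \tag{B3}
$$
For $r\le r_*$ we have $\mathcal E_c'=(\Omega_c-\Omega_H)L_c'\le0$. This settles the case $r_0\le r_*$.

*Geodesics that cross $r_*$.* Let $\Omega=\Omega_c(r_*)\ge\Omega_H$, and let $\chi$ be the Killing field with angular velocity $\Omega$. At $r=r_*$, with $\zeta=\cos^2\theta$,
$$
-\chi^2=\frac{\Delta(1-a\Omega+a\Omega\zeta)^2-(1-\zeta)\,[(r^2+a^2)\Omega-a]^2}{r^2+a^2\zeta}.
$$
Both contributions are nondecreasing in $\zeta$. For the second this is immediate. For the first, $a\Omega<1$, and the derivative has the sign of $a[\Omega(2r^2+a^2+a^2\zeta)-a]\ge0$.

Hence $\chi$ is timelike on the whole sphere, and its norm is least at the equator. There it is tangent to the circular orbit. The reverse Cauchy–Schwarz inequality gives
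$$
E-\Omega L\ge E_c(r_*)-\Omega L_c(r_*). \tag{B4}
$$

If $r_*=r_{\rm co}$, this is the claim. If $r_*=r_{\rm I}$, write
$$
\mathcal E=\frac{\Omega_H}\Omega(E-\Omega L)+\Bigl(1-\frac{\Omega_H}\Omega\Bigr)E .
$$
Both weights are nonnegative. Also $E\ge E_c(r_{\rm I})$, either by Eq. (B3) or because $E\ge1$. Equation (B4) again gives $\mathcal E\ge\mathcal E_*$.

*Attainment.* For the constants of the orbit at $r_*$, we have $\mathcal R=r(r-r_*)^2\ell(r)$ with $\ell$ of degree at most one. Here $\ell(0)>0$ because $K>0$. Also $\ell(r_*)\ge0$ because the orbit is unstable or marginally stable. Thus $\mathcal R>0$ on $[r_+,r_*)$, and the emerging geodesic with these constants approaches $r_*$ in infinite proper time.

### 3. Permanent escape in the Vaidya metric

Let $f=1-r_+/r$, and regard $r_+$ as a function of $s$. With $v$ as time, geodesic motion in the canonical variables $Z=(r,w)$ has the Hamiltonian
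$$
E=H(Z;s)=\frac{fw}2+\frac{1+L^2/r^2}{2w}. \tag{B5}
$$
For $L>\sqrt3\,r_+$ it has a nondegenerate local minimum $Z_c(s)$, the stable circular orbit. For $L<\sqrt3\,r_+$ there are no circular orbits.

Fix a small $\eta>0$ and set $L=\sqrt3\,r_+(s_0+\eta)$. Consider the geodesic with $Z=Z_c$ at $s=s_0+2\eta$. Its energy there is $\sqrt{8/9}+O(\eta)$.

*The geodesic comes from the trapped region.* Equation (4) holds throughout the exterior, with $x=r-r_N$ and $F=r_+x/(r_Nr)+O(\varepsilon^3)$. In these coordinates the Hamiltonian is $\mathcal E=Fw/2+(1+p^2)/2w$, where $p=L/r$.

For $x\ge\delta$ we have $|\partial_vF|\le C\varepsilon F$ and $|\partial_vp^2|\le C\varepsilon p^2$. Hence $|d\ln\mathcal E/ds|\le C$. Traced backward through $[s_0,s_0+2\eta]$, the geodesic therefore keeps $\mathcal E=\sqrt{8/9}+O(\eta)<1$ while it is outside. The inequalities $\mathcal E^2\ge F$ and $\mathcal E\ge FD/2x$ then bound $r$ and $D$.

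Suppose that, for a sequence $\varepsilon\to0$, it is outside during this whole interval. Examine its state at $s_0$. Along a subsequence, either $x\to0$ with $D\le1/2k$, or the state converges as in Appendix B1. In the first case the recapture criterion applies. In the second, the limiting Schwarzschild geodesic has $E<1$ and $L<\sqrt3\,r_+$, so it falls in. In both cases the geodesic enters the trapped region at $s_0+o(1)$, a contradiction.

It therefore has a last exit in $[s_0,s_0+2\eta]$. There, Eqs. (12) and (B1) give
$$
\kappa D=\sqrt{8/9}+O(\eta)+O(\sqrt\varepsilon).
$$

*It follows the stable orbit until $s_1$.* Write Hamilton's equations as $dZ/dv=J\nabla H$. Define $Z_1$ by $J\,\nabla^2H(Z_c)\,Z_1=dZ_c/ds$. Then $\bar Z=Z_c+\varepsilon Z_1$ solves the equations up to $O(\varepsilon^2)$. Put
$$
q=Z-\bar Z,\qquad N=H(\bar Z+q)-H(\bar Z)-q\cdot\nabla H(\bar Z).
$$
For small $q$, $N$ is comparable to $|q|^2$, and $dq/dv=J\nabla_qN+O(\varepsilon^2)$. Therefore
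$$
dN/dv\le C_\eta\bigl(\varepsilon N+\varepsilon^2\sqrt N\bigr).
$$
Initially $q=O(\varepsilon)$, and Grönwall's inequality keeps it so up to $s_1$. At that time $E<1$ and $r>3r_+$.

*It never returns afterward.* While $r\ge3r_+/2$ we have $f\ge1/3$. Equation (B5) then gives $w\le6E$ and $1/r\le\sqrt3E/L$, so
$$
\frac{dE}{dv}=\frac{w}{2r}\left|\frac{dr_+}{dv}\right|\le\frac{3\sqrt3\,E^2}{L}\left|\frac{dr_+}{dv}\right| .
$$
Thus $1/E-3\sqrt3\,r_+/L$ is nondecreasing. It is positive at $s_1$, because $E<1$ and $3r_+(s_1)<r_+(s_0+\eta)$ for small $\eta$. Consequently $r\ge L/(\sqrt3E)>3r_+$ at all later times.

Letting $\eta\to0$ sufficiently slowly with $\varepsilon$ proves statement (c).
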